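\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Canonical Maps of Surfaces without Curves of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Reider-type theorem for the canonical system itself. There is an absolute constant $N$ such that, if every curve on a minimal surface of general type has canonical degree at least $N$, then the canonical map is generically finite of degree $1$, $2$ or $4$. All three degrees occur. Nothing is assumed about the base locus, the image or the monodromy of the canonical map.
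\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N$ be a positive integer. We consider surfaces $X$ satisfying
\begin{enumerate}
\item[C1.] $X$ is a smooth minimal projective surface of general type over $\CC$, and
\item[C2.] $K_X\Gamma\ge N$ for every integral curve $\Gamma\subset X$.
\end{enumerate}
We write $\varphi$ for the rational map given by $|K_X|$.

By the work of I. Reider \cite{Rei}, the bicanonical map of such a surface is an embedding when $N$ is large. His method needs a positive summand $L$ in $K_X+L$, so it does not apply to $\varphi$. In fact $\varphi$ need not be birational. A product of two curves of genus greater than $N$ satisfies C1--C2, and its canonical map has degree $1$, $2$ or $4$, according to the number of hyperelliptic factors.

Other behaviors of $\varphi$ also persist when $p_g(X)\to\infty$. The image can be a curve, or the degree can be $6$ or $8$ (see \cite{Bea,MP23}). In these cases a curve of small degree is responsible. If the image is a curve, A. Beauville showed that the fibers have genus at most $5$ \cite{Bea}. G. Xiao's conjecture that $5$ can be replaced by $4$ was settled by X.T. Sun \cite{Sun} and by H. Benammar Ammar, X. Chen and N. Grieve \cite{BCG}. If $\deg\varphi\ge5$, the image has low degree and is ruled, which is the starting point of \cite{Xia}. This leads to

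\begin{Question}\label{Q}
Does a surface without curves of small degree have the canonical degree of a product of two curves?
\end{Question}

The difficulty lies in degree $3$. There the Bogomolov--Miyaoka--Yau inequality allows the image to have degree up to $3p_g+3$, and it leaves room for a base locus of size proportional to $p_g$. The closest earlier results are those of M. Mendes Lopes and R. Pardini on triple canonical surfaces \cite{MP00}, and their recent work with R. Pignatelli on canonical maps of odd degree \cite{MPP}. In degree $3$, these papers treat images of minimal degree or ruled by lines, assuming that the general canonical curve is smooth.

We answer Question \ref{Q} with no such hypotheses.

\begin{Theorem}\label{MAIN}
There is an integer $N$ with the following property. If $X$ satisfies C1--C2, then its canonical map is generically finite of degree $1$, $2$ or $4$.
\end{Theorem}

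Products of curves show that no degree can be removed from the list. By the Hodge index theorem, a curve with $K_X\Gamma<N$ has arithmetic genus at most $1+(N+N^2)/2$. So we obtain

\begin{Corollary}
Every minimal surface of general type whose canonical map has odd degree greater than $1$ contains a curve whose canonical degree and arithmetic genus are bounded by an absolute constant.
\end{Corollary}

Our proof is by contradiction and we do not compute $N$. It also leaves open whether the curve in the corollary can be chosen to move in a pencil.

The main idea is to count quadrics on the canonical image in two ways. Castelnuovo theory gives a lower bound. For an upper bound, we use a fraction of the branch divisor as a boundary and apply a quantitative form of Kawamata--Viehweg vanishing (Lemma \ref{LEMH1}). The error term is controlled by the Chern class identity of a triple cover, and the two bounds turn out to be incompatible.

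\section{Outline of the Proof of Theorem \ref{MAIN}}

\subsection{Known results}

We will use the following facts.

\begin{enumerate}
\item[F1.] If $X$ satisfies C1, then $K_X^2\le 9\chi(\OO_X)$ \cite{Miy}.

\item[F2.] Suppose that $\varphi$ is generically finite and let $\Sigma$ be a smooth model of its image. Then either $p_g(\Sigma)=0$, or $p_g(\Sigma)=p_g(X)$ and the birational map $\Sigma\dashrightarrow\varphi(X)$ is the canonical map of $\Sigma$. In the second case $\deg\varphi(X)\ge 3p_g(X)-7$. See \cite[Th\'eor\`eme 3.1]{Bea} and \cite[Section 2]{MP23}.

\item[F3.] Let $C\subset\PP^r$ be an integral non-degenerate curve of degree $a$. Its general hyperplane section is in linearly general position and imposes at least $\min\{a,2r-1\}$ conditions on quadrics. The geometric genus of $C$ is at most $\sum_{j\ge1}\max\{0,a-j(r-1)-1\}$ \cite[Chapter III]{ACGH}.

\item[F4.] If $D$ is a nef and big $\QQ$-divisor on a smooth projective surface $S$, then $H^1(K_S+\lceil D\rceil)=0$. No normal crossing hypothesis is needed \cite[Theorem 5.1]{Sak}.

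\item[F5.] On a resolution of a surface with rational singularities, a line bundle of nonnegative degree on every exceptional curve is relatively globally generated \cite[Theorem 12.1]{Lip}.

\item[F6.] Let $L$ be a nef divisor on a smooth projective surface $S$ with $L^2>4m$. If $m$ distinct points fail to impose independent conditions on $|K_S+L|$, then there is an effective divisor $D\ne0$ with $LD<2m$ \cite{BS}.
\end{enumerate}

Suppose that Theorem \ref{MAIN} is false. Then there is a sequence of counterexamples $X$ with $N\to\infty$. We fix this sequence for the rest of the paper and pass to subsequences freely. The symbols $O$, $o$ and $\lim$ refer to it. Put $n=p_g(X)$ and write
$$
|K_X|=|M|+F
$$
with $F$ the fixed part.

Since $|2K_X|\neq\emptyset$, we have $2K_X^2\ge N$. By F1, $K_X^2\le 9n+9$, so $n\to\infty$. If $\varphi(X)$ were a curve, $M$ would be numerically a multiple $b\Gamma$ of a curve with $b\ge n-1$. Then $K_X\Gamma\le K_X^2/(n-1)$ would be bounded, contradicting C2. So $\varphi$ is generically finite. Let $d=\deg \varphi$ and $a=\deg\varphi(X)$. Then $d\ge 3$, $d\ne4$ and
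\begin{equation}\label{E1}
d(n-2)\le da\le M^2\le K_XM\le K_X^2\le 9n+9.
\end{equation}
In particular, $d$ is bounded. The second case of F2 is handled in Section \ref{SECB}, where we prove

\begin{Proposition}\label{PROPB}
For $N\gg0$, the smooth models of $\varphi(X)$ have $p_g=0$.
\end{Proposition}

\subsection{A model of the canonical image}

Resolving $|M|$ may take a number of blowups proportional to $n$, which is too many for our estimates. We use a different model.

Sending a general point of $\varphi(X)$ to its fiber gives a birational map from $\varphi(X)$ onto a surface in $\Sym^dX$. Let $\Sigma$ be the minimal resolution of the normalization of this surface. The morphism $f:\Sigma\to\Sym^dX$ contracts no $(-1)$-curve.

Let $\overline X$ be the normalization of $\Sigma$ in $\CC(X)$. The fiber product of $\Sigma$ and $X\times\Sym^{d-1}X$ over $\Sym^dX$ is finite over $\Sigma$, and $\overline X$ is the normalization of one of its components. So there is a birational morphism $\overline X\to X$. Since $X$ is smooth, the Leray spectral sequence shows that $\overline X$ has rational singularities. Let $Y\to\overline X$ be the minimal resolution. We obtain morphisms
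$$
X\xleftarrow{\ \sigma\ }Y\xrightarrow{\ \pi\ }\Sigma
$$
where $\sigma$ is a composition of $e$ blowups and $\deg\pi=d$. Every curve contracted by $\pi$ is contracted by $\sigma$ and is not a $(-1)$-curve.

Let $E_1,\dots,E_e$ be the total transforms of the exceptional curves of the blowups and let $E=\sum E_i$. We write $K=K_\Sigma$ and
$$
K_Y=\sigma^*K_X+E=\pi^*K+R,\qquad B=\pi_*R,\qquad P=\pi_*\sigma^*K_X,
$$
where $R$ is the ramification divisor. Let $H$ be the class on $\Sigma$ of the proper transform of a general hyperplane section of $\varphi(X)$. It moves without fixed components, so it is nef and $H^2\ge a$. It may have base points.

\begin{Theorem}\label{MODEL}
We have $d=3$. Moreover,
\begin{itemize}
\item $K+\frac3NP$ is nef and $a\ge 2n-o(n)$;
\item all intersection numbers among $H$, $K$ and $P$ are $O(n)$;
\item $K^2$, $\chi(\OO_\Sigma)$, the Picard number $\rho(\Sigma)$ and $e$ are $o(n)$;
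\item $\pi^*K\cdot E_i\le1$ for every $i$.
\end{itemize}
\end{Theorem}

Put $Z=P-3H$. On a subsequence we can define
$$
h=\lim\frac{H^2}n,\quad k=\lim\frac{KH}n,\quad z=\lim\frac{ZH}n,\quad w=\lim\frac{KZ}n,\quad \zeta=\lim\frac{Z^2}n,
$$
$$
\kappa=\lim\frac{K_XF}n,\qquad q=\lim\frac{h^1(\OO_X)}n.
$$
We also set
$$
\delta=h-2\qquad\text{and}\qquad s=1-\frac{h-k}2,\qquad\text{so that }k=\delta+2s.
$$
We will see that $s=\lim h^1(H)/n$.

\begin{Theorem}\label{INEQ}
The numbers $\delta,s,z,\kappa,q$ are nonnegative and
\begin{gather}
3\delta+z+\kappa+9q\le3,\label{I1}\\
s\le\delta,\qquad 2s\le z+2q,\label{I2}\\
w\le3\kappa,\label{I3}\\
\zeta=3h+2z+8\kappa-4w-24(s-q).\label{I4}
\end{gather}
In addition, the number $\Theta=(5z+2k)^2/h-25\zeta-20w$ satisfies
\begin{equation}\label{I5}
\boxed{\Theta\ge 238\max\{0,\,2s-\delta\}.}
\end{equation}
\end{Theorem}

Both theorems are proved in Section \ref{SECA}.

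\subsection{Theorem \ref{INEQ} implies Theorem \ref{MAIN}}

We show that \eqref{I1}--\eqref{I5} have no common solution. Using \eqref{I4}, \eqref{I3} and \eqref{I1} in this order, we obtain
$$
\begin{aligned}
\Theta&=\frac{(5z+2k)^2}h+600(s-q)-75h-50z-200\kappa+80w\\
&\le\frac{(5z+2k)^2}h+600(s-q)-75h-50z+40\kappa\\
&\le\frac{(5z+2k)^2}h-90z-960q+600s-195\delta-30.
\end{aligned}
$$
Put $u=z+2q$. Then $2s\le u\le3-3\delta$ and
$$
\Theta\le\frac{(5u+2k)^2}h-90u+600s-195\delta-30.
$$
Since $k\le3\delta$, we have $5u+2k\le15$ on the interval $2s\le u\le 3-3\delta$. As $h\ge2$, the right hand side decreases in $u$ there. Replacing $u$ by $2s$ gives
$$
\Theta\le\Psi(s,\delta):=\frac{(14s+2\delta)^2}{2+\delta}+420s-195\delta-30.
$$
The function $\Psi$ is convex for $\delta>-2$. The point $(s,\delta)$ lies in the triangle defined by $0\le s\le\delta$ and $2s+3\delta\le3$. The line $\delta=2s$ cuts it into two triangles.

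The triangle where $2s\le\delta$ has vertices $(0,0)$, $(0,1)$ and $(3/8,3/4)$. The values of $\Psi$ at these points are
$$
-30,\qquad-\frac{671}3,\qquad-\frac{24}{11}.
$$
The triangle where $2s\ge\delta$ has vertices $(0,0)$, $(3/8,3/4)$ and $(3/5,3/5)$. The values of $\Psi-238(2s-\delta)$ at these points are
$$
-30,\qquad-\frac{24}{11},\qquad-\frac{153}{65}.
$$
By convexity, $\Psi<238\max\{0,2s-\delta\}$ on both triangles. This contradicts \eqref{I5} and proves Theorem \ref{MAIN}.

\section{Proofs of Theorems \ref{MODEL} and \ref{INEQ}}\label{SECA}

Throughout this section $p_g(\Sigma)=0$, by Proposition \ref{PROPB}.

\subsection{The surface $\Sigma$}

For an integral curve $\Gamma\subset\Sigma$ we have $P\Gamma=K_X\cdot\sigma_*\pi^*\Gamma$. By C2,
\begin{equation}\label{E2}
P\Gamma=0\quad\text{or}\quad P\Gamma\ge N.
\end{equation}
The support of the cycle $f(y)$ lies in $\sigma(\pi^{-1}(y))$ for every $y\in\Sigma$. So $f$ contracts every curve with $P\Gamma=0$. These curves therefore have a negative definite intersection matrix, there are at most $\rho(\Sigma)$ of them, and none is a $(-1)$-curve.

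Each $K$-negative extremal ray of $\Sigma$ is spanned by a curve $\Gamma$ with $K\Gamma\ge-3$ which is a $(-1)$-curve or has $\Gamma^2\ge0$. Such a curve has $P\Gamma\ge N$. Since $P$ is nef, the cone theorem shows that $K+\frac3NP$ is nef.

Write
\begin{equation}\label{E3}
\pi^*H=\sigma^*M-\sum m_iE_i.
\end{equation}
The $m_i$ are nonnegative integers and $\sum m_i^2=M^2-dH^2\le K_X^2$. Thus
$$
n-2\le H^2\le K_X^2,\qquad PH=K_XM\le K_X^2
$$
and
$$
-\frac3NPH\le KH\le\frac1dK_Y\cdot\pi^*H=\frac1d\Big(K_XM+\sum m_i\Big)\le K_X^2.
$$
In particular, $KH\ge-o(n)$.

By the Hodge index theorem, the formula
$$
\|D\|^2=\frac{2(DH)^2}{H^2}-D^2
$$
defines a Euclidean norm on $N^1(\Sigma)_{\mathbb R}$, and $|DD'|\le\|D\|\,\|D'\|$. We define a norm on $N^1(Y)_{\mathbb R}$ in the same way, using $\pi^*H$. Then $\pi^*$ and $\pi_*$ are adjoint and have norm $\sqrt d$.

A nef class $D$ with $DH=O(n)$ has norm $O(\sqrt n)$. So $H$, $P$ and $K+\frac3NP$ have norm $O(\sqrt n)$, and hence so does $K$. This bounds their intersection numbers by $O(n)$. Since $K$ differs from a nef class by a class of norm $o(\sqrt n)$, we also have $K^2\ge-o(n)$. As $p_g(\Sigma)=0$, Noether's formula reads
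$$
\rho(\Sigma)+8h^1(\OO_\Sigma)=10-K^2.
$$
Therefore $K^2$, $\chi(\OO_\Sigma)$ and $\rho(\Sigma)$ are $o(n)$.

Let $C$ be the normalization of a general hyperplane section of $\varphi(X)$. Adjunction on a blowup of $\Sigma$ resolving the base points gives
\begin{equation}\label{E4}
2g(C)-2\ge a+KH.
\end{equation}
We have $h^0(\OO_C(1))\ge n-1$. If $\OO_C(1)$ is special, Clifford's theorem gives $a\ge2n-4$. Otherwise, Riemann--Roch and \eqref{E4} give $a\ge2n-2+KH$. In both cases $a\ge2n-o(n)$. Then $d\le4$ by \eqref{E1}, and so $d=3$.

\subsection{The surface $Y$}

Let $x_i$ be the center of the $i$-th blowup. Let $\varepsilon_i\subset Y$ be the proper transform of its exceptional curve and let $r_i$ be the coefficient of $\varepsilon_i$ in $R$. Write $j\to i$ if $x_j$ is proximate to $x_i$, so that
$$
E_i=\varepsilon_i+\sum_{j\to i}E_j.
$$
Put $t_i=\pi^*K\cdot E_i$. Then $RE_i=-1-t_i$. If $R_{i-1}$ denotes the pushforward of $R$ to the surface containing $x_i$, it follows that $r_i=\mult_{x_i}R_{i-1}+1+t_i$. Hence
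\begin{equation}\label{E5}
r_i\ge1+t_i,\qquad\text{and}\qquad r_j\ge r_i+1+t_j\quad\text{if }j\to i.
\end{equation}
On the other hand, $r_i\le2$ whenever $\pi$ does not contract $\varepsilon_i$.

Suppose that $t_i\ge2$. Then $r_i\ge3$, so $\pi$ contracts $\varepsilon_i$. Now take any index $l$ with $t_l>0$ and $r_l\ge3$. Then $\pi$ contracts $\varepsilon_l$ and $t_l=\sum_{j\to l}t_j$. So there is $j\to l$ with $t_j>0$, and $r_j\ge3$ by \eqref{E5}. Starting from $i$, this produces an infinite increasing sequence of indices, which is absurd. Thus $t_i\le1$ for all $i$.

To bound $e$, put $p_i=\pi^*P\cdot E_i$. By the Hodge index theorem on $X$,
$$
\sum p_i^2\le(\sigma_*\pi^*P)^2\le\frac{(K_X\cdot\sigma_*\pi^*P)^2}{K_X^2}=\frac{(P^2)^2}{K_X^2}=O(n).
$$
By \eqref{E2}, each $p_i$ is $0$ or at least $N$. So only $o(n)$ of the $p_i$ are nonzero.

Let $I=\{i:p_i=0\}$. For $i\in I$ we have $t_i\ge0$, because $K+\frac3NP$ is nef. If $i\in I$ and $j\to i$, then $j\in I$, and $r_j>r_i\ge1$ by \eqref{E5}. Call $j\in I$ {\em final} if no point is proximate to $x_j$. In that case $\varepsilon_j$ is a $(-1)$-curve, so $\pi$ does not contract it and $r_j\le2$. Its image $\Gamma$ has $P\Gamma=0$. Hence there are at most $3\rho(\Sigma)$ final indices. Since $r_j\le 2$ for final $j$, every $i\in I$ either is final or satisfies $j\to i$ for a final $j$. A point is proximate to at most two points, so $|I|\le9\rho(\Sigma)=o(n)$.

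Therefore $e=o(n)$, which finishes the proof of Theorem \ref{MODEL}. By the Cauchy--Schwarz inequality, we also obtain
\begin{equation}\label{E6}
\pi^*H\cdot E=\sum m_i=o(n)\qquad\text{and hence}\qquad\|\pi_*E\|\le\sqrt3\,\|E\|=o(\sqrt n).
\end{equation}

\subsection{Proof of \eqref{I1}--\eqref{I3}}

We have $\delta\ge0$ since $H^2\ge a$, and $z\ge0$ since $ZH=K_XM-3H^2\ge0$. Clearly $\kappa,q\ge0$. Also
\begin{equation}\label{E7}
K_X^2=3H^2+ZH+K_XF,
\end{equation}
so F1 gives \eqref{I1}.

By \eqref{E3}, the class $K_Y-\pi^*H$ is effective. Since $h^0(H)\ge n=h^0(K_Y)$, we conclude that
$$
h^0(H)=h^0(\pi^*H)=n\qquad\text{and}\qquad h^0(K_Y-\pi^*H)=1.
$$
Also $h^2(H)=0$ because $p_g(\Sigma)=0$. Riemann--Roch on $\Sigma$ and on $Y$, together with \eqref{E6}, now gives
$$
\lim\frac{h^1(H)}n=s\qquad\text{and}\qquad\lim\frac{h^1(\pi^*H)}n=q+\frac z2.
$$
Since $\OO_\Sigma$ is a direct summand of $\pi_*\OO_Y$, we have $h^1(H)\le h^1(\pi^*H)$. So $0\le2s\le z+2q$.

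Next, apply F3 to a general hyperplane section of $\varphi(X)$, with $r=n-2$. As $2n-o(n)\le a\le3n+3$, we get $g(C)\le2a-3n+o(n)$. By \eqref{E4},
$$
KH\le3a-6n+o(n)\le3H^2-6n+o(n).
$$
That is, $k\le3\delta$, or equivalently $s\le\delta$. This proves \eqref{I2}.

The coefficients of $\sigma_*R$ are at most $2$. So for every integral curve $\Gamma\subset X$, adjunction and C2 give
$$
\pi^*K\cdot\sigma^*\Gamma=K_X\Gamma-\sigma_*R\cdot\Gamma\le K_X\Gamma+2\max\{0,-\Gamma^2\}\le\Big(3+\frac4N\Big)K_X\Gamma.
$$
Using \eqref{E3} and $t_i\le1$, we obtain
$$
KZ=\pi^*K\cdot\Big(\sigma^*F+\sum m_iE_i\Big)\le\Big(3+\frac4N\Big)K_XF+\sum m_i.
$$
Then \eqref{I3} follows from \eqref{E6}.

\subsection{Proof of \eqref{I4}}

For smooth finite triple covers, the formulas below are due to R. Miranda \cite{Mir}. We check that they hold for $\pi$.

The map $\overline X\to\Sigma$ is finite and flat. So $\TT=(\pi_*\OO_Y/\OO_\Sigma)^\vee$ is a vector bundle of rank $2$. Let $c_1,c_2$ be its Chern classes. The discriminant of the cover vanishes along $B$, so $B\equiv2c_1$. Since $\overline X$ has rational singularities,
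\begin{equation}\label{E8}
\chi(\OO_X)=3\chi(\OO_\Sigma)+\frac12c_1(c_1+K)-c_2
\end{equation}
and
$$
\pi_*\OO_Y(R)=(\pi_*\OO_Y)^\vee=\OO_\Sigma\oplus\TT.
$$
The first summand is generated by the trace, which corresponds to the section of $\OO_Y(R)$ defining $R$.

We claim that the evaluation map $\pi^*\TT\to\OO_Y(R)$ is surjective. The resolution $Y\to\overline X$ is minimal, so $R$ is nef over $\overline X$. By F5, $\OO_Y\oplus\pi^*\TT$ generates $\OO_Y(R)$. This proves the claim at the points of $R$. At a point $y\notin R$, the map $\pi$ is \'etale. There the evaluation of a functional is its value on the idempotent of $y$ in the fiber of $\pi_*\OO_Y$ at $\pi(y)$. This idempotent is not a multiple of $1$, so some functional in $\TT$ is nonzero on it. The claim follows.

Consequently $3c_2=R(\pi^*c_1-R)=2c_1^2-R^2$, and
\begin{equation}\label{E9}
K_Y^2=3K^2+4Kc_1+2c_1^2-3c_2.
\end{equation}
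Eliminating $c_2$ from \eqref{E8} and \eqref{E9}, we find
$$
8K_Y^2=24\chi(\OO_X)-72\chi(\OO_\Sigma)+(B+4K)(B+6K).
$$
Here $K_Y^2=K_X^2-e$ and
\begin{equation}\label{E10}
B\equiv3H+Z-3K+\pi_*E.
\end{equation}
Dividing by $n$ and using Theorem \ref{MODEL}, \eqref{E6} and \eqref{E7}, we obtain
$$
8(3h+z+\kappa)=24(1-q)+9h+6z+\zeta+12k+4w.
$$
This is \eqref{I4}, since $k=h-2+2s$.

\subsection{A bound for $h^1$}

The next lemma bounds the failure of Kawamata--Viehweg vanishing by the negative part of a Zariski decomposition. Its proof iterates the argument used by C.P. Ramanujam for numerically connected divisors \cite{Ram}.

\begin{Lemma}\label{LEMH1}
Let $S$ be a smooth projective surface and let $0<\eta\le1/2$. Let $L$ be a divisor with $L\equiv K_S+\Delta+D$, where
\begin{itemize}
\item $\Delta$ is an effective $\QQ$-divisor with coefficients at most $1-\eta$, and
\item $D$ is a big $\QQ$-divisor with Zariski decomposition $D=D_++D_-$.
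\end{itemize}
Then
$$
h^1(L)\le\frac{-D_-^2}{2\eta}+\rho(S).
$$
\end{Lemma}

\begin{proof}
Let $W=\lfloor\Delta+D_-\rfloor$. It is supported on $D_-$. So the components of $W$ are orthogonal to $D_+$, have a negative definite intersection matrix, and number at most $\rho(S)$. We have $L-W\equiv K_S+D_++\{\Delta+D_-\}$, and hence $H^1(L-W)=0$ by F4. By duality on $W$,
$$
h^1(L)\le h^1(W,L)=h^0(W,\MM)\qquad\text{for }\MM=\OO_S(K_S+W-L).
$$

We construct effective divisors $W=A_0>A_1>\dots>A_m\ge0$. If $H^0(A_{j-1},\MM)=0$, we stop. Otherwise, let $A_j$ be maximal among the divisors $0\le A\le A_{j-1}$ for which
$$
H^0(A_{j-1},\MM)\to H^0(A,\MM)
$$
is not injective. Let $d_j\ge1$ be the dimension of the kernel for $A=A_j$. Then
$$
h^0(W,\MM)\le\sum_{j=1}^md_j.
$$
Put $W_j=W-A_j$, and let $\Gamma$ be a component of $W_j-W_{j-1}$. By the maximality of $A_j$, restriction to $A_j+\Gamma$ embeds the above kernel in $H^0(\Gamma,\MM(-A_j))$. Therefore
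\begin{equation}\label{E11}
0\le d_j-1\le\deg\MM(-A_j)|_\Gamma=(W_j-\Delta-D_-)\Gamma.
\end{equation}

Let $G_j$ be obtained from $W_j-\Delta$ by discarding the components with negative coefficients, and let $T_j=G_j-G_{j-1}$. Note that $G_0=0$. The divisor $T_j$ has the same support as $W_j-W_{j-1}$, and its coefficients are at least $\eta$. The divisor $G_j-(W_j-\Delta)$ is effective and has no component in common with $T_j$. So \eqref{E11} gives
$$
\eta(d_j-1)\le(W_j-\Delta-D_-)T_j\le(G_j-D_-)T_j.
$$
Summing over $j$, we obtain
$$
2\eta\sum_{j=1}^m(d_j-1)\le(G_m-D_-)^2-D_-^2+\sum_{j=1}^mT_j^2\le-D_-^2+\sum_{j=1}^mT_j^2,
$$
where the last step uses the negative definiteness of the support of $D_-$.

Every $T_j^2$ is negative. Moreover, $T_j$ is integral unless $W_j$ has more components than $W_{j-1}$. So $T_j^2\le-1$ for all but at most $\rho(S)$ indices. Since $2\eta\le1$, we have $m+\frac1{2\eta}\sum T_j^2\le\rho(S)$, and the lemma follows.
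\end{proof}

\subsection{Proof of \eqref{I5}}

Restrict quadrics on $\varphi(X)$ to a general hyperplane section, and then to a general linear section of codimension $2$. By F3,
$$
h^0(2H)\ge n+(n-1)+\min\{a,2n-5\}=4n-o(n).
$$
On the other hand, $\lim\chi(2H)/n=2h-k=4+\delta-2s$. Hence
\begin{equation}\label{E12}
h^1(2H)\ge(2s-\delta)n-o(n).
\end{equation}

The coefficients of $B$ are at most $2$. We will apply Lemma \ref{LEMH1} on $\Sigma$ with
$$
L=2H,\qquad\Delta=\frac5{17}B,\qquad\eta=\frac7{17},\qquad D=2H-K-\Delta.
$$
By \eqref{E10},
$$
17D\equiv19H-(5Z+2K)-5\pi_*E.
$$
The quantity $(DH)^2/H^2-D^2$ is nonnegative by the Hodge index theorem, and it depends only on the class of $D$ modulo $H$. Using \eqref{E6} and $K^2=o(n)$, we get
\begin{equation}\label{E13}
\lim\frac1n\left(\frac{(DH)^2}{H^2}-D^2\right)=\frac\Theta{289}.
\end{equation}
In particular, $\Theta\ge0$. Also, since $z\le3-3\delta$ and $k\le3\delta$,
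$$
17\lim\frac{DH}n=19h-5z-2k\ge23+28\delta>0.
$$

Suppose first that $\lim D^2/n\le0$. Then \eqref{E13} gives
$$
\Theta\ge\frac{(23+28\delta)^2}{2+\delta}>238.
$$
This implies \eqref{I5}, because $2s-\delta\le\delta\le1$.

Otherwise, $D$ is big for $N\gg0$. Since $0\le D_+H\le DH$, the Hodge index theorem gives
$$
-D_-^2=D_+^2-D^2\le\frac{(DH)^2}{H^2}-D^2.
$$
Combining this with Lemma \ref{LEMH1}, \eqref{E12}, \eqref{E13} and $\rho(\Sigma)=o(n)$, we conclude that
$$
2s-\delta\le\frac{17}{14}\cdot\frac\Theta{289}=\frac\Theta{238}.
$$
This finishes the proof of Theorem \ref{INEQ}.

\section{Canonical Images of Positive Geometric Genus}\label{SECB}

It remains to prove Proposition \ref{PROPB}. Suppose that the second case of F2 holds along a subsequence. Then $a\ge3n-7$. For $n\gg0$, \eqref{E1} gives
\begin{equation}\label{E14}
d=3,\qquad a\le3n+3\qquad\text{and}\qquad K_X^2-3a\le30.
\end{equation}
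Let $C$ be the normalization of a general hyperplane section of $\varphi(X)$ and let $\theta=\OO_C(1)$. We will bound the gonality of $C$ and then apply F6.

\subsection{The gonality of $C$}

\begin{Lemma}\label{LEMGON}
For $n\gg0$, there is a nonconstant map $C\to\PP^1$ of degree at most $121$.
\end{Lemma}

\begin{proof}
By adjunction, $\omega_C\otimes\theta^{-2}$ has a nonzero section. So Clifford's theorem gives $h^0(\theta^2)\le a+1\le3n+4$ and $a\ge 2h^0(\theta)-2$. Applying F3 to the complete series $|\theta|$, we get $h^0(\theta^2)\ge3h^0(\theta)-3$. Thus
$$
n-1\le h^0(\theta)\le n+2.
$$

Let $A$ be a general effective divisor of degree $n-4$ on $C$. It imposes independent conditions on $|\theta^2|$ and on $|\omega_C\otimes\theta^{-1}|$. Hence
$$
h^0(\theta^2(-A))\le2n+8\qquad\text{and}\qquad h^0(\theta(A))=h^0(\theta)\le n+2.
$$
The linear forms on $\PP^{n-2}$ vanishing on $A$ form a space $U$ of dimension $3$. By general position, $U$ generates $\theta(-A)$. Define a vector bundle $\EE$ of rank $2$ by
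$$
0\to\EE\to U\otimes\theta\to\theta^2(-A)\to0.
$$
Then $\det\EE=\theta(A)$ and $h^0(\EE)\ge n-11$.

The cone of decomposable vectors in $\wedge^2H^0(\EE)$ has dimension $2h^0(\EE)-3>n+2$. So some nonzero decomposable vector maps to zero in $H^0(\det\EE)$. This gives a line subbundle $L_1\subset\EE$ with $h^0(L_1)\ge2$.

If $h^0(\EE/L_1)\ge2$, put $L_2=\EE/L_1$. Otherwise $h^0(L_1)\ge n-12$, and we put $L_2=\theta\otimes L_1^{-1}$. In this case the inclusion $L_1\subset U\otimes\theta$ is given by three sections $v_i$ of $L_2$ with $\sum u_iv_i=0$, where $u_1,u_2,u_3$ is a basis of $U$. The $v_i$ cannot all be proportional, so $h^0(L_2)\ge2$. In both cases
$$
h^0(L_i)\ge2,\qquad h^0(L_1)+h^0(L_2)\ge n-11,\qquad h^0(L_1\otimes L_2)\le n+2,
$$
and $\deg L_i\le4n$. These conditions are symmetric, so we may assume that $h^0(L_1)\le h^0(L_2)$. Put $V=H^0(L_2)$ and $b=\dim V\ge(n-11)/2$.

Let $G$ be a general effective divisor of degree $h^0(L_1)-2$. Let $f_0,f_1$ be a basis of $H^0(L_1(-G))$ and let $\psi=f_1/f_0$. Then
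$$
\dim(V+\psi V)\le h^0(L_1\otimes L_2(-G))\le n+4-h^0(L_1)\le b+15.
$$
Let $V_j=\{v\in V:\psi^iv\in V\text{ for }0\le i\le j\}$. The space $V_{j+1}$ is the kernel of multiplication by $\psi^{j+1}$ from $V_j$ to $(V+\psi V)/V$. So $\dim V_j\ge b-15j$.

For $j=\lfloor(b-1)/15\rfloor$, it follows that $\psi^j$ is a ratio of two sections of $L_2$. Therefore $j\deg\psi\le4n$, and $\deg\psi\le121$ for $n\gg0$.
\end{proof}

\subsection{Proof of Proposition \ref{PROPB}}

By \eqref{E1} and \eqref{E14}, $K_XF\le30$. So $F=0$ as soon as $N>30$. The multiplicities $\mu_i$ of the base points of $|K_X|$, including the infinitely near ones, satisfy $\sum\mu_i^2=K_X^2-3a\le30$. Hence a general member $J\in|K_X|$ is integral, and its normalization $\widetilde J$ satisfies $p_a(J)-g(\widetilde J)\le15$.

The curve $\widetilde J$ is a triple cover of $C$. By Lemma \ref{LEMGON}, it has a map to $\PP^1$ of degree $t\le363$. Each general fiber of this map imposes at most $t-1$ conditions on $H^0(\omega_{\widetilde J})$, and this space has codimension at most $15$ in $H^0(\omega_J)$. So the union of $16$ general fibers is a set of $16t$ points imposing at most $16t-1$ conditions on $H^0(\omega_J)$. Since $\omega_J=\OO_J(2K_X)$, these points fail to impose independent conditions on $|2K_X|$.

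By F6 with $L=K_X$, the surface $X$ contains a curve of canonical degree less than $32\cdot363$. This contradicts C2 for $N\gg0$. Proposition \ref{PROPB} follows, and the proof of Theorem \ref{MAIN} is complete.

\end{document}
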